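\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Texture Dependence of NiO Exchange Bias Layers from an Exact Count of Uncompensated Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of NiO exchange bias on crystalline texture is derived rigorously in the rigid-grain model of uncompensated spins. The mean interface moment of a grain becomes independent of orientation, for every interface topography, when the intermixing width exceeds the sharp threshold $(d/\pi)\sqrt{\ln N}$. Here $d$ is the (111) spacing and $N$ is the number of interface spins in the grain. For 80~\AA\ grains and 3~\AA\ of intermixing, the mean moment varies by at most 1.3\% over all orientations, and a compensated (001) texture gives slightly more bias than a (111) texture. Roughness alone, however large, does not guarantee this behavior. For abrupt interfaces the bias falls with grain size as $L^{-3/2}$ if the interface is flat and as $L^{-1}$ if it has any short-range roughness. The coefficients of both laws, which were known numerically, are obtained as functions of the texture. The theory is compared with published data on ion beam sputtered NiO/NiFe.
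\end{abstract}

\maketitle

\section{INTRODUCTION}

Michel {\em et al.}~\cite{michel} found that the exchange field of ion beam sputtered NiO/NiFe is uncorrelated with the NiO texture, and Han {\em et al.}~\cite{han} found the same in rf sputtered films. An ideal interface would give a large bias on (111) and none on (001). The accepted explanation is statistical. Malozemoff~\cite{malozemoff} represented roughness by a random field, and Stiles and McMichael~\cite{stiles} assigned each grain a random moment of order $\sqrt N$. Takano {\em et al.}~\cite{takano,berkowitz} counted spins numerically on model CoO grains of diameter $L$, and found mean moments growing approximately as $L^{1/2}$ for flat interfaces and as $L$ for rough ones. Recent atomistic simulations treat the related imbalance in disordered IrMn~\cite{jenkins}. To our knowledge, no previous theory derives the two size laws or bounds the effect of texture over all orientations. We do both, and find the amount of disorder at which texture ceases to matter. The work is entirely analytical.

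The model is of the kind used by Takano {\em et al.}, with intermixing added. The Ni ions form an fcc lattice $\Lambda$ with $a=4.177$~\AA, density $\rho=4/a^3$ and reciprocal lattice $\Lambda^*$. The spin at $\lambda\in\Lambda$ has sign $\sigma_\lambda=e^{i{\bf Q}\cdot\lambda}$, where ${\bf Q}=(\pi/a)(1,1,1)$, along the easy axis $\hat e\parallel[11\bar2]$. In a given grain this spin sits at $x=O(\lambda+\tau)=(r,z)$, where $O$ is a rotation and $z$ is normal to the film. The offset $\tau$ is uniform over a magnetic unit cell. The texture is the distribution of $O$. It includes the cubic rotations that generate the twelve $\langle112\rangle$ axes, which we take to be equally populated.

A grain has a footprint $D$ of area $A$ and a surface height $h(r)$. Its contact layer is
\[
\Omega=\{(r,z):\ r\in D,\ h(r)-d<z\le h(r)\},
\]
where $d=\pi/Q=2.41$~\AA, and holds $N=\rho Ad$ spins on average. A spin couples to the ferromagnet if $x+w\zeta_x\in\Omega$, where the $\zeta_x$ are independent standard normal vectors. Thus $h$ describes roughness and $w$ describes atomic intermixing. The uncompensated moment $S$ is the sum of $\sigma$ over the coupled spins. Each grain is rigid, and takes the sign favored by the magnetization direction $\hat m$ when the bias is set. The interface exchange energy is then
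\begin{equation}
J=H_EM_st_{\rm NiFe}=\frac{J_{\rm int}}{A}\,\big\langle|S|\,|\hat e\cdot\hat m|\big\rangle, \label{J}
\end{equation}
where $J_{\rm int}$ is the coupling per spin.

Our basic tool is Poisson summation, as used by Kendall~\cite{kendall} to count lattice points. With $\hat F(k)=\int F e^{-ik\cdot x}d^3x$,
\begin{equation}
\sum_\lambda\sigma_\lambda F\big(O(\lambda+\tau)\big)=\rho\sum_{K\in M}\hat F(OK)\,e^{iK\cdot\tau}. \label{poisson}
\end{equation}
The set $M={\bf Q}+\Lambda^*$ consists of the vectors $(\pi/a)(n_1,n_2,n_3)$ with odd $n_1\equiv n_2\equiv n_3\pmod4$. Its shortest members are $\pm{\bf Q}$. Without the signs $\sigma_\lambda$, the formula holds with $\Lambda^*$ in place of $M$. It holds pointwise for Gaussian-smoothed $F$, and in mean square over $\tau$ for bounded $F$ of compact support.

\section{THEORETICAL RESULTS}

We begin with the intermixed interface, $w>0$. A spin at $x$ is coupled with probability $p(x)=(1_\Omega*\phi_w)(x)$, where $\phi_w$ is the Gaussian density of width $w$. Define
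\[
V_0=\rho\int p(1-p)\,d^3x,\qquad
\epsilon_1=\sum_{K\in M}e^{-K^2w^2/2},\qquad
\epsilon_2=\sum_{0\ne G\in\Lambda^*}e^{-G^2w^2/4}.
\]
None of these depends on the orientation of the grain.

\medskip\noindent{\bf Result 1.} {\em For any footprint and any topography,
\begin{equation}
N\Big(1-\frac{d}{2\sqrt\pi\,w}\Big)\le V_0\le N. \label{V0}
\end{equation}
For every fixed $O$ and $\tau$, the mean $\mu$ and variance $V$ of $S$ obey $|\mu|\le N\epsilon_1$ and $|V/V_0-1|\le\epsilon_2$. If $V\ge10$, then}
\begin{equation}
-\frac{0.4}{V}\le\frac{\langle|S|\rangle}{\sqrt{2V/\pi}}-1\le\frac{5+2\mu^2}{V}. \label{main}
\end{equation}

{\em Proof.} We have $\rho\int p=N$ and $\int p^2=\int_\Omega\int_\Omega\phi_{\sqrt2w}(y-y')\,dy\,dy'$. Every vertical chord of $\Omega$ has length $d$, so the inner integral is at most $d/(2\sqrt\pi w)$. This gives Eq.~(\ref{V0}). Since $\rho|\hat p(k)|\le Ne^{-k^2w^2/2}$, Eq.~(\ref{poisson}) gives the bound on $\mu$.

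The variance is $V=\sum_xv_x$, where
\[
v_x=p(1-p)=\int_\Omega dy\int_{\Omega^c}dy'\,\phi_{\sqrt2w}(y-y')\,\phi_{w/\sqrt2}\Big(x-\frac{y+y'}2\Big).
\]
The last factor has integral 1, and by Poisson summation its lattice sum lies between $\rho(1-\epsilon_2)$ and $\rho(1+\epsilon_2)$. The remaining weight is positive, so the bound on $V$ follows.

Now put $u=2\sin(t/2)$ and $\Phi(t)=\langle e^{itS}\rangle=|\Phi|e^{i\psi}$. Because $S$ is an integer, Fej\'er's integral gives
\[
\langle|S|\rangle=\frac2\pi\int_0^\pi\frac{1-{\rm Re}\,\Phi}{u^2}\,dt=T_1+T_2+T_3.
\]
The three terms come from the decomposition
\[
1-{\rm Re}\,\Phi=(1-E)+(E-|\Phi|)+|\Phi|(1-\cos\psi),\qquad E=e^{-Vu^2/2}.
\]
From $u\ge2t/\pi$ we have
\begin{equation}
\frac2\pi\int_0^\pi t^{2n}E\,dt\le(2n-1)!!\Big(\frac{\pi^2}{4V}\Big)^nB,\qquad B=\sqrt{\frac{\pi}{2V}}. \label{B}
\end{equation}

For $T_1$, write $dt/u^2=du/u^2+b\,dt$, with $b=1/[4+4\cos(t/2)]\le1/4$. We have $\int_0^\pi b\,dt=\frac12=\int_2^\infty du/u^2$ and $\frac2\pi\int_0^\infty(1-E)\,du/u^2=\sqrt{2V/\pi}$. Therefore
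\[
T_1-\sqrt{2V/\pi}=\frac2\pi\Big[\int_2^\infty E\,\frac{du}{u^2}-\int_0^\pi bE\,dt\Big],
\]
which lies between $-B/4$ and $e^{-2V}/\pi$.

For $T_2$, independence gives $|\Phi|^2=\prod_x(1-v_xu^2)$. On $[0,1]$ we have $e^{-s}(1-s^2)\le1-s\le e^{-s}$, and also $\sum v_x^2\le V/4$. Hence $E(1-Vu^4/4)\le|\Phi|\le E$. With $u\le t$, Eq.~(\ref{B}) yields $0\le T_2\le\pi^2B/16$.

For $T_3$, let $\vartheta=\arg(1-p+pe^{it})$. When $t\le\pi/2$ we have $vu^2\le1/2$, so
\[
|\vartheta'(t)-p|=\frac{vu^2|p-\frac12|}{1-vu^2}\le vt^2.
\]
Thus $|\psi-\mu t|\le Vt^3/3$ and $1-\cos\psi\le\mu^2t^2+V^2t^6/9$. In this range $t^2/u^2\le\pi^2/8$, while the range $t>\pi/2$ contributes at most $e^{-V}$. It follows that
\[
0\le T_3\le\frac{\pi^2}8\Big(\mu^2+\frac{\pi^4}{48}\Big)B+e^{-V}.
\]
Finally $B/\sqrt{2V/\pi}=\pi/2V$. The relative error is therefore at least $-\pi/8V$, and at most $(4.91+1.94\mu^2)/V$ plus the exponential terms. For $V\ge10$ those add less than $0.01/V$. $\square$

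\medskip
Consider a grain 80~\AA\ in diameter with $w=3$~\AA. Then $N=665$, $\epsilon_1<9.7\times10^{-4}$ and $\epsilon_2<2\times10^{-6}$, so $|\mu|<0.65$ and $V>514$. For every orientation and topography,
\begin{equation}
0.9992\le\langle|S|\rangle\big/\sqrt{2V_0/\pi}\le1.012. \label{num}
\end{equation}

To this accuracy, texture enters Eq.~(\ref{J}) only through $c=\langle|\hat e\cdot\hat m|\rangle$, which is also tightly bounded. For any unit vector $\hat n$ in the crystal frame, the average over the twelve easy axes gives
\[
\langle(\hat e\cdot\hat n)^2\rangle=\tfrac13,\qquad
\langle(\hat e\cdot\hat n)^4\rangle=\tfrac14-\tfrac1{12}\textstyle\sum_i\hat n_i^4\le\tfrac29.
\]
For $Y\ge0$, H\"older's inequality gives $\langle Y\rangle^{3/2}\langle Y^2\rangle^{-1/2}\le\langle\sqrt Y\rangle\le\langle Y\rangle^{1/2}$. Taking $Y=(\hat e\cdot\hat m)^2$ shows that $1/\sqrt6\le c\le1/\sqrt3$ for any film, including a single crystal.

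For a fiber texture, which is random in azimuth, $c=(2/\pi)\langle\sqrt Y\rangle$ with $Y=1-\hat e_z^2$. Here $\langle Y\rangle=2/3$ and $\langle Y^2\rangle\le5/9$, so
\begin{equation}
\sqrt{8/15}\le\pi c/2\le\sqrt{2/3}. \label{c}
\end{equation}
The two principal fiber textures have
\[
c_{001}=\frac2{3\pi}\Big(\sqrt{\tfrac13}+2\sqrt{\tfrac56}\Big)=0.510,\qquad
c_{111}=\frac1{2\pi}\Big(\tfrac43+2\sqrt{\tfrac79}\Big)=0.493.
\]
In our example, therefore, two fiber-textured films with the same grain shapes differ in $J$ by a factor of less than 1.14. The (001) film has 2--5\% more bias than the (111) film.

We turn to abrupt interfaces, $w=0$. From here on $D$ is an ellipse of fixed shape and area $A=\pi R^2$, and the texture has a bounded density on the rotation group. The weight $|\hat e\cdot\hat m|$ can be absorbed into this density, so laws for $\langle|S|\rangle$ give laws for $J$. We write $k=OK=(k_\parallel,k_z)$. In estimates, lengths are in units of $a$, $R\ge1$, and $C$ denotes constants independent of $R$ and $K$.

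The transform of the footprint is $\hat1_D=2\pi RJ_1(\kappa R)/\kappa$. Here $J_1$ is the Bessel function and $\kappa$ is an elliptic norm of $k_\parallel$, equal to $|k_\parallel|$ for a disc. In particular $|\hat1_D|\le C\sqrt R\,|k_\parallel|^{-3/2}$.

\medskip\noindent{\bf Lemma.} {\em Let $F_K=\rho\,\hat g(k_z)\hat1_D(k_\parallel)$, with $K$ in $M$ or in $\Lambda^*\setminus\{0\}$. The profile $g$ may depend on $O$, provided that $|\hat g(q)|\le C/(1+|q|)$ uniformly. Then $\langle|F_K|^2\rangle\le CA|K|^{-4}$. For $6/5<\nu<4/3$,
\begin{equation}
\Big\langle\Big|\sum_{|K|>K_0}F_Ke^{iK\cdot\tau}\Big|^\nu\Big\rangle^{1/\nu}\le\delta(K_0)\sqrt R, \label{tail}
\end{equation}
where $\delta(0)<\infty$ and $\delta(K_0)\to0$ as $K_0\to\infty$.}

{\em Proof.} Call $K$ polar if $|k_\parallel|<|K|/2$ and equatorial otherwise. On the polar event, $k_\parallel$ has probability density at most $C|K|^{-2}$, and $|\hat g|\le C/|K|$. For $\nu<4/3$ this gives
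\[
\langle|F_K|^\nu1_{\rm pol}\rangle\le CR^{\nu/2}|K|^{-2-\nu}\int_{|k_\parallel|<|K|}|k_\parallel|^{-3\nu/2}d^2k_\parallel\le CR^{\nu/2}|K|^{-5\nu/2},
\]
which is summable over $K$ for $\nu>6/5$. The component $k_z$ has density at most $C/|K|$, so
\[
\langle|F_K|^21_{\rm eq}\rangle\le CR|K|^{-4}\int(1+|k_z|)^{-2}dk_z,
\]
which is also summable.

At fixed $O$, Parseval's identity bounds the $\nu$th moment of the polar sum by $(\sum_{\rm pol}|F_K|^2)^{\nu/2}\le\sum_{\rm pol}|F_K|^\nu$. The equatorial sum is controlled by its mean square. This proves Eq.~(\ref{tail}). Using $\int|\hat1_D|^2d^2k_\parallel=4\pi^2A$ on the polar event gives the bound on $\langle|F_K|^2\rangle$. $\square$

\medskip
Each $K\in M$ equals $\pm j_K$ times the shortest vector of $M$ on its line through the origin, with $j_K$ a positive integer. Give each such line an independent uniform phase, and call the phase of the line through $K$ $\alpha_K$. Let $\hat g_0(q)=2\sin(qd/2)/q$.

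\medskip\noindent{\bf Result 2.} {\em For a flat abrupt interface, $S/\sqrt R$ converges in distribution as $R\to\infty$ to
\begin{equation}
X=\sum_{K\in M}a_K\cos\Big(j_K\alpha_K-\frac{3\pi}4\Big)e^{iK\cdot\tau},\qquad
a_K=\frac{\sqrt{8\pi}\,\rho\,\hat g_0(k_z)}{\kappa^{3/2}}. \label{X}
\end{equation}
Moreover $\langle|S|\rangle/\sqrt R\to\langle|X|\rangle$, which is finite and positive. If a fixed fraction of the grains has ${\bf Q}$ within an angle $\theta$ of the normal, then $\langle|X|\rangle$ is at least of order $\theta^{-3/2}$. For an untextured film,
\begin{equation}
\frac{\langle S^2\rangle}N\to1-\frac{\mathcal M}{2\sqrt3}=0.4955, \label{mad}
\end{equation}
where $\mathcal M=1.74756$ is the Madelung constant of rock salt.}

{\em Proof.} We follow the truncation method used for other lattice discrepancies~\cite{bleher,df}. With the layer centered at $z=0$, Eq.~(\ref{poisson}) gives $S=\sum F_Ke^{iK\cdot\tau}$ with $g=g_0$. For almost every $O$, the Bessel asymptotics give $F_K/\sqrt R=a_K[\cos(\kappa R-3\pi/4)+o(1)]$.

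We claim that the phases $\kappa R$ of finitely many nonparallel vectors $K_i$ become uniform, and independent of each other and of $O$. Take integers $n_i$, not all zero, and put $W(O)=\sum n_i\kappa(OK_i)$. This function is analytic away from the circles in the rotation group on which some $OK_i$ is vertical, and the complement of these circles is connected. It is not constant, because it has a conical singularity on the circles for which $n_i\ne0$. Its gradient is thus nonzero almost everywhere, and $W$ has an integrable density under any integrable weight on $O$. By the Riemann--Lebesgue lemma, every such weighted average of $e^{iRW}$ tends to zero. Weyl's criterion proves the claim.

Each truncation of $S/\sqrt R$ therefore converges in distribution to the same truncation of $X$. Equation~(\ref{tail}) controls the remainder uniformly in $R$, and its proof applies equally to $X$. Hence $S/\sqrt R$ converges to $X$. Since a moment of order $\nu>1$ is bounded, the mean absolute values converge too.

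The mean of $|X|$ over $\tau$ is at least the modulus of its Fourier coefficient at ${\bf Q}$. Thus $\langle|X|\rangle\ge(2/\pi)\langle|a_{\bf Q}|\rangle$. For this vector $\hat g_0(k_z)\ge2/Q$ always, and $\kappa\le C\theta$ within the angle $\theta$. Both lower bounds follow.

For the mean square, $|\hat1_D|^2/A$ tends to $4\pi^2$ times a delta function in $k_\parallel$. In an untextured film the two poles of the sphere $|k|=|K|$ then give
\[
\langle|F_K|^2\rangle/A\to\rho^2\hat\gamma(K),\qquad \hat\gamma(K)=2\pi\hat g_0(|K|)^2/|K|^2.
\]
The Lemma allows us to sum these limits. The function $\hat\gamma$ is the transform of the spherical average $\gamma$ of $\max(d-|z|,0)$, for which $\gamma(0)=d$ and $\gamma(x)=d^2/2|x|$ when $|x|\ge d$. Poisson summation gives
\[
\langle S^2\rangle/A\to\rho\lim_{s\to0^+}\sum_\lambda\sigma_\lambda\gamma(\lambda)e^{-s\lambda^2}.
\]
The cutoff can be removed on the Fourier side because $\hat\gamma$ is integrable, is continuous away from $0\notin M$, and is $O(|K|^{-4})$.

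Since $\gamma$ is radial, we may average $\sigma_\lambda$ over the four directions of ${\bf Q}$. The average is $\prod_i\cos(\pi\lambda_i/a)$. It vanishes except on the simple cubic lattice of spacing $a$, where it alternates in sign. The sum is therefore $d-\mathcal Md^2/2a$, and $d=a/\sqrt3$ gives Eq.~(\ref{mad}). $\square$

\medskip
We can now determine how much intermixing is needed. Define
\begin{equation}
w_c=\frac d\pi\sqrt{\ln N}. \label{wc}
\end{equation}

\noindent{\bf Result 3.} {\em Fix $0<\epsilon<1$ and let $N\to\infty$. If $w\ge(1+\epsilon)w_c$, then $\langle|S|\rangle/\sqrt{2N/\pi}\to1$ uniformly over all orientations and topographies. If $w\le(1-\epsilon)w_c$ and the interface is flat, the bias of a perfect (111) texture exceeds that of an untextured film by a factor at least of order $N^{\epsilon/2}$.}

{\em Proof.} In the first case $N\epsilon_1^2\le CNe^{-Q^2w^2}\to0$, $\epsilon_2\to0$ and $V_0/N\to1$, so Result 1 gives the claim.

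In the second case, a quarter of the (111) grains have ${\bf Q}$ along the normal and $\hat e$ in the film plane. For these grains,
\[
\langle|S|\rangle\ge|\langle Se^{-i{\bf Q}\cdot\tau}\rangle|=\frac2\pi Ne^{-Q^2w^2/2}\ge\frac2\pi N^{(1+\epsilon)/2}.
\]
In the untextured film $\langle S^2\rangle=\langle V\rangle+\langle\mu^2\rangle$. The first term is at most $N$. The second is at most $CN$ by the Lemma, since smoothing only reduces each $|F_K|$. Hence $\langle|S|\rangle\le C\sqrt N$ there. $\square$

\medskip
Finally we consider roughness without intermixing. Let $h$ be a bounded stationary random field, continuous in probability and independent of $O$ and $\tau$. Assume that its values on sets more than some fixed distance apart are independent, and that $h(0)$ has nonzero variance. Define
\[
I(k)=\int d^2r\,e^{-ik_\parallel\cdot r}\Big[\big\langle e^{-ik_z[h(r)-h(0)]}\big\rangle-\big|\big\langle e^{-ik_zh(0)}\big\rangle\big|^2\Big].
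\]
This is the function that governs diffuse x-ray scattering from the surface~\cite{sinha}.

\medskip\noindent{\bf Result 4.} {\em For a rough abrupt interface,
\begin{equation}
\langle|S|\rangle=\sqrt{\frac{2A}\pi}\,\big\langle\sqrt{\chi}\big\rangle+O(A^{1/3}),\qquad
\chi(O)=\rho^2\sum_{K\in M}\hat g_0(k_z)^2I(k). \label{rough}
\end{equation}
The function $\chi$ is continuous, and is positive for almost every orientation. Suppose also that $h$ has bounded slope and $I(0,0,Q)>0$, and stretch the surface to $h(r/\ell)$. As $\ell\to\infty$, $\chi$ is at least of order $\ell^2$ when ${\bf Q}$ is along the normal, and at most of order $\ell$ when $[001]$ is along the normal.}

{\em Proof.} Let $\eta(r,z)$ be the indicator of $h(r)-d<z\le h(r)$, and put
\[
\Gamma_y(z)={\rm Cov}\big[\eta(0,z),\eta(y_\parallel,z+y_z)\big],\qquad \Gamma(y)=\int\Gamma_y(z)\,dz.
\]
The function $\Gamma$ is continuous, compactly supported and positive definite. Its transform $\hat\Gamma=\hat g_0^2I$ is therefore nonnegative, integrable and band limited. Poisson summation holds pointwise for such functions, and gives
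\begin{equation}
\chi(O)=\rho\sum_\lambda\sigma_\lambda\Gamma(O\lambda). \label{chi}
\end{equation}
This sum is finite, so $\chi$ is continuous.

Let $\mu$ and $V$ be the mean and variance of $S$ at fixed $O$ and $\tau$. As a function of $z$, $\eta$ has total variation 2. The profiles $\langle\eta(0,z)\rangle$ and $\Gamma_y(z)$ thus have uniformly bounded variation and support, and the Lemma applies to both. For the first it gives $\langle|\mu|\rangle\le C\sqrt R$. The variance is
\[
V=\sum_\lambda\sigma_\lambda\sum_{x=(r,z)}1_D(r)1_D(r+y_\parallel)\Gamma_y(z),\qquad y=O\lambda.
\]
Dropping the second indicator changes at most $CR$ terms. The inner sum then has constant Fourier term $\rho A\Gamma(y)$, and by the Lemma its remainder has mean modulus at most $C\sqrt R$. Hence $\langle|V-A\chi|\rangle\le CR$, and $\langle|\sqrt V-\sqrt{A\chi}|\rangle\le C\sqrt R$.

At fixed $O$ and $\tau$, $S-\mu$ is a sum of $n\le CA$ centered variables bounded by 1, whose dependency graph has bounded degree. For such a sum, Stein's method~\cite{ross} bounds the Wasserstein distance between $(S-\mu)/\sqrt V$ and a standard normal variable by $C(nV^{-3/2}+n^{1/2}V^{-1})$. The mean of $|S-\mu|$ thus differs from $\sqrt{2V/\pi}$ by at most $C(A/V+\sqrt{A/V})$. The difference is also at most $\sqrt V$. Using the first bound for $V\ge A^{2/3}$ and the second otherwise proves Eq.~(\ref{rough}).

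Suppose that $\chi$ vanishes on a set of orientations of positive measure. Each term $\hat\Gamma(OK)$ is nonnegative and analytic in $O$, so each vanishes identically. The spherical mean of $\hat\Gamma$,
\[
\Psi(q)=\int\Gamma(y)\,\frac{\sin q|y|}{q|y|}\,d^3y,
\]
then vanishes at every $q=|K|$. By Gauss's three-square theorem every integer $8j+3$ is a sum of three odd squares, and changes of sign bring any odd triple into $M$. So $\Psi$ has of order $q^2$ zeros below $q$. But $\Psi$ is entire of exponential type, and by Jensen's formula it has only $O(q)$ zeros unless $\Psi\equiv0$. Therefore $\hat\Gamma\equiv0$ and $\Gamma(0)=0$. This forces $h(0)$ to be constant, contrary to assumption.

Stretching multiplies $I(0,0,Q)$ by $\ell^2$, so the term $K={\bf Q}$ gives the lower bound. For a $[001]$ normal there is an in-plane lattice vector $a_1$ of length $a$ that reverses $\sigma$. Equation~(\ref{chi}) becomes
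\[
\chi=\frac\rho2\sum_\lambda\sigma_\lambda\big[\Gamma(O\lambda)-\Gamma(O\lambda+a_1)\big].
\]
There are at most $C\ell^2$ nonzero terms. Each is bounded by twice the mean height difference across $a_1$, which is at most $C/\ell$. Hence $\chi\le C\ell$. $\square$

\medskip
The condition $I(0,0,Q)>0$ allows arbitrarily large roughness. If the height covariance has a positive integral, $I(0,0,q)$ is an entire function of $q$ with a nonzero $q^2$ term. The condition then fails for a multiple $\beta h$ only at isolated values of $\beta$.

\section{DISCUSSION}

Roughness is commonly invoked to explain why compensated and uncompensated surfaces give similar exchange fields. Result 4 shows that it is not sufficient. Stretching a surface leaves its height distribution unchanged, yet it makes the large-grain ratio $J_{111}/J_{001}$ of sufficiently sharp textures grow at least as $\sqrt\ell$. No bound on the effect of texture can therefore follow from the rms roughness alone. Atomic intermixing does give such a bound, and little is needed: $w_c$ is 2.0~\AA\ for 80~\AA\ grains and grows only as $\sqrt{\ln N}$.

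Results 2 and 4 prove the exponents that Takano {\em et al.}~\cite{takano,berkowitz} found numerically, $J\propto L^{-3/2}$ and $J\propto L^{-1}$. They also supply the coefficients as functions of texture, and show that any nonzero short-range roughness produces the second law in large enough grains. The $\sqrt N$ rule of the statistical models~\cite{malozemoff,stiles} holds for rough and for intermixed interfaces. For a flat interface it correctly gives the order of the rms moment, Eq.~(\ref{mad}), but the mean moment that sets the bias is only of order $N^{1/4}$. The mean square is carried by rare grains in which a vector of $M$ is almost normal to the film.

Michel {\em et al.}~\cite{michel} report a grain size of 80~\AA\ along the growth direction and about 5~\AA\ of roughness. Their data fix neither the lateral grain size nor $w$, so the values in our example are assumptions. With them, Eqs.~(\ref{num}) and (\ref{c}) account for the lack of correlation between $J$ and the (111)/(200) intensity ratio, and extend it to all fiber textures with an explicit tolerance. Matching their $J=0.046$~erg/cm$^2$ requires $J_{\rm int}\approx1.5$~meV.

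Their epitaxial (001) film had one third of the bias of the polycrystalline one. In our example, orientation can account for a factor of at most 1.3. Within the model, the remainder must come from another difference between the films, such as larger antiferromagnetic domains or less intermixing. Domains about three times wider would suffice.

The grains here are rigid, so the theory does not describe the coercivity, the training effect or the critical NiO thickness. It does constrain the input to models that do. In the setting of Result 1, the Berry--Esseen theorem~\cite{shevtsova} places the distribution function of $(S-\mu)/\sqrt V$ within $0.56/\sqrt V$ of the normal one. In our example this is less than 0.025, so the whole distribution of interface couplings is nearly the same for every orientation.

In summary, the size law of the exchange bias is decided by whether the interface is disordered, while its sensitivity to texture depends on the kind of disorder. Intermixing beyond $w_c$ removes the orientation dependence of the mean moment for every topography, and asymptotically no smaller width does so. Well textured films with abrupt, gently sloping interfaces should show a preference for (111). The proofs of Results 1--4 use only the type-II order of the fcc lattice, so the laws for the moment apply equally to CoO, NiCoO and MnO when their order is collinear. Only the lattice constant and the easy-axis factor $c$ change.

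\end{document}
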